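\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\def\a{\mathsf{a}}
\def\c{\mathsf{c}}
\def\e{\mathsf{e}}
\def\f{\mathsf{f}}
\def\g{\mathsf{g}}
\def\h{\mathsf{h}}
\def\u{\mathsf{u}}
\def\v{\mathsf{v}}
\def\B{\mathsf{B}}
\def\G{\mathsf{G}}
\def\K{\mathsf{K}}
\def\L{\mathsf{L}}
\def\R{\mathsf{R}}
\def\S{\mathsf{S}}
\def\GG{\mathbf{G}}
\def\RR{\mathbf{R}}
\def\xx{\mathbf{x}}
\def\one{\mathbf{1}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Nn{\mathcal{N}}
\def\Rr{\mathcal{R}}
\def\Tt{\mathcal{T}}
\def\Uu{\mathcal{U}}
\def\Ua{\mathcal{U}_{\mathrm{aff}}}

\title{The tetrahedron equation and the affine universal $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
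\keywords{Tetrahedron equation, quantum affine algebra, universal $R$-matrix}

\begin{document}
\begin{abstract}
The operator built from the Kashaev--Volkov solution of the tetrahedron
equation on an $N\times M\times M'$ lattice is evaluated for all sizes and all
spectral parameters. It equals the image of the universal $R$-matrix of
$U_q(\widehat{\mathfrak{sl}}_N)$ times an explicit central factor and a cyclic
shift. For the cube with one vanishing spectral parameter this gives the
theorem of Kashaev and Volkov without its hypothesis. Their faithfulness
conjecture is proved as well.
\end{abstract}

\maketitle

\section{Introduction and notation}

A solution of the tetrahedron equation (TE) \cite{Zam} produces a solution of
the Yang--Baxter equation (YBE) for every $N$: one multiplies $N$ copies along
a common line and closes the line by a trace. The result is expected to be an
$R$-matrix of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_N)$. For
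the $q$-oscillator solution this is known up to normalization \cite{BS,KO}.
For a solution built from the quantum dilogarithm, such an interpretation was
proposed by Sergeev \cite{Ser}.

Kashaev and Volkov \cite{KV} defined a version of the latter solution as a
formal power series. From $N^3$ copies of it they composed an operator
$\RR^\xx$ depending on $\xx=(x_1,\ldots,x_N)$. They computed it for $x_N=0$ and
identified it there with the image of the universal $R$-matrix of finite type
$\mathfrak{sl}_N$ in a representation $\kappa$. The identification assumes an
identity on $q$-exponentials, their Conjecture~2. Their Conjecture~1 says that
$\kappa$ is faithful. The case $x_N\ne0$ was not evaluated.

The finite type picture is now well understood. Berenstein
\cite[Proposition~0.3]{Ber} had shown that a Feigin homomorphism turns the
quasi-$R$-matrix into an ordered product of $q$-exponentials, and Conjecture~2
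can be deduced from this. Schrader and Shapiro \cite{SS}, and Ip \cite{Ip} for
the other finite types, embedded the Drinfeld double into a quantum torus and
factorized its $R$-matrix there. When $x_N\ne0$, however, the generators in one
layer of the lattice $q$-commute according to an oriented cycle. Such a layer
is not described by a Feigin homomorphism, and the trace is no longer the
ordered product of $q$-exponentials of these generators. The closest work in
affine type known to us is that of Meneghelli and Teschner \cite{MT}. They
evaluated the product formula for the universal $R$-matrix on prefundamental
representations without extremal weight, which play the role of single layers.
They found that the product truncates, and analysed the contribution of the
imaginary roots. Sugawara \cite{Sug} projected the same product formula to
quantum tori to obtain dilogarithm identities.

Our aim is to evaluate the three-dimensional operator with no restriction on
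the spectral parameters or on the shape of the lattice. We show that the trace
always exists, and that on the $N\times M\times M'$ lattice
\[
\RR^\xx=(1\otimes\S^M)\prod_{i=1}^M\prod_{j=1}^{M'}
\bigl(q^{2N}x_1\cdots x_N\,\c^{(i)}\otimes(\c^{(j)})^{-1};q^{2N}\bigr)_\infty
\cdot(\kappa_M^+\otimes\kappa_{M'}^-)(\Rr^\xx)
\]
(Theorem~\ref{main}). Here $\Rr^\xx$ is the affine universal $R$-matrix,
$\kappa^\pm$ are explicit representations of the Borel subalgebras, $\S$ is a
cyclic shift of order $N$, and the $\c^{(i)}$ are central. The main step is
Theorem~\ref{cyclic}, which compares one layer with the quasi-$R$-matrix. Its
proof uses neither the TE nor a product formula. The two Borel representations
combine into one of the whole affine algebra exactly when $N$ divides $M=M'$.
The central factor is then absorbed by passing from $\widehat{\mathfrak{sl}}_N$
to $\widehat{\mathfrak{gl}}_N$. The case $M=M'=N$, $x_N=0$ gives Conjecture~2
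of \cite{KV}. We prove Conjecture~1 by the leading term method of \cite{SS}.

Throughout, $q$ is an indeterminate and the ground field is $\C(q)$. We adjoin
$q^{1/2}$ where convenient. All identities are identities of formal power
series. Put $(z;p)_n=\prod_{i=0}^{n-1}(1-zp^i)$ and
\[
(z;p)_\infty=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n(1-p^n)}\Bigr),\qquad
\psi(z)=(-z;q^2)_\infty^{-1}.
\]
Euler's expansions read
\[
\psi(z)=\sum_{n\ge0}\frac{(-z)^n}{(q^2;q^2)_n},\qquad
\psi(z)^{-1}=\sum_{n\ge0}\frac{q^{n(n-1)}z^n}{(q^2;q^2)_n}.
\]
An arrow under a product sign shows whether the index increases ($\uparrow$) or
decreases ($\downarrow$) from left to right.

Fix $N\ge2$ and let $I=\Z/N\Z=\{1,\ldots,N\}$. Kronecker symbols $\delta_{k,l}$
are taken modulo $N$. Let $\epsilon_k$ be the standard basis of $\Z^I$ and
$\one=\sum_k\epsilon_k$. For $\mu,\nu\in\Z^I$ set $|\nu|=\sum_k\nu_k$ and
\begin{gather*}
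\langle\mu,\nu\rangle=\sum_k\mu_k\nu_{k-1},\qquad
\omega(\mu,\nu)=\langle\mu,\nu\rangle-\langle\nu,\mu\rangle,\\
(\mu,\nu)=2\sum_k\mu_k\nu_k-\langle\mu,\nu\rangle-\langle\nu,\mu\rangle .
\end{gather*}
The vector $\one$ lies in the kernel of the last two forms. Their matrices are
\[
\omega_{k,l}=\delta_{l,k-1}-\delta_{l,k+1},\qquad
\a_{k,l}=2\delta_{k,l}-\delta_{l,k-1}-\delta_{l,k+1},
\]
the second being the Cartan matrix of $\widehat{\mathfrak{sl}}_N$. For
$\nu\in\Z_{\ge0}^I$ put $D_\nu=\prod_k(q^2;q^2)_{\nu_k}$ and
$\xx^\nu=\prod_kx_k^{\nu_k}$. We write $X=x_1\cdots x_N$.

For $s\in\{0,\frac12,1\}$ let $\Tt_s$ be the algebra with basis $y^\nu$,
$\nu\in\Z_{\ge0}^I$, and product
\[
y^\mu y^\nu=q^{s\omega(\mu,\nu)}y^{\mu+\nu}.
\]
It is generated by $y_k=y^{\epsilon_k}$ with the relations
$y_ky_l=q^{2s\omega_{k,l}}y_ly_k$. The element $z=y^\one$ is central. The
algebra of formal series in the $y^\nu$ is denoted by $\hat\Tt_s$.

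\section{The trace for arbitrary spectral parameters}

Let $\u$, $\v$ act on $\C(q)[t,t^{-1}]$ by $\u t^n=q^nt^n$ and $\v t^n=t^{n+1}$.
We denote a monomial in several variables by the ket of its exponents. The
solution of the TE in \cite{KV} is
\[
\B^x=\B^0\,\psi(x\v_1\u_1^{-1}\u_2\u_3^{-1}\v_3^{-1}),\qquad
\B^0|\alpha,\beta,\gamma\rangle=|\alpha,\alpha+\gamma,\beta-\alpha\rangle .
\]
The argument of $\psi$ preserves $\beta$ and $\alpha+\gamma$, so
\begin{equation}\label{Bmatrix}
\B^x|\alpha,\beta,\gamma\rangle=\sum_{n\ge0}\frac{(-x)^n}{(q^2;q^2)_n}\,
q^{n(\beta-\alpha-\gamma+1)}|\alpha+n,\alpha+\gamma,\beta-\alpha-n\rangle .
\end{equation}

Let $V=\C(q)[t,t^{-1}]^{\otimes N}$, with basis $|\alpha\rangle$,
$\alpha\in\Z^I$, and operators $\u_k,\v_k$, $k\in I$. On $V\otimes V$ consider
\[
\R^\xx=\Tr_3\prod_{k\downarrow_1^N}\B^{x_k}_{1:k,2:k,3}.
\]
The $k$-th factor acts on the $k$-th variable of each copy of $V$ and on one
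auxiliary variable. The trace is the sum of the diagonal entries in the
monomial basis of the auxiliary space. We say that it exists if, for each
monomial in $\xx$ and each vector of $V\otimes V$, this sum is finite.

Define operators on $V$ by
\begin{gather*}
\e_k=\v_k\u_k\u_{k+1}^{-1},\qquad \f_k=q\,\v_{k+1}^{-1}\u_{k+1}\u_k^{-1},\\
\g_k=\u_k^2\u_{k-1}^{-1}\u_{k+1}^{-1},\qquad \h_k=\v_k\v_{k+1}^{-1},\qquad
\c=\v_1\cdots\v_N,
\end{gather*}
and an operator on $V\otimes V$ by
\[
\G|\alpha,\beta\rangle=|\alpha,\beta'\rangle,\qquad
\beta'_k=\beta_{k-1}+\alpha_k-\alpha_{k-1}.
\]
Finally, introduce the series
\begin{equation}\label{Psi}
\Psi=\sum_\nu p_\nu y^\nu\in\hat\Tt_1,\qquad
p_\nu=\frac{(-1)^{|\nu|}q^{\langle\nu,\nu\rangle}}{D_\nu}.
\end{equation}
It is invariant under cyclic permutation of the $y_k$. If operators $Y_k$ obey
the relations of $\Tt_1$, we write $\Psi\{x_kY_k\}$ for the result of the
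substitution $y_k\mapsto x_kY_k$.

\begin{Proposition}\label{trace}
The trace exists, and
\[
\R^\xx=\Psi\{x_k\,\e_k\otimes\f_k\}\,\G .
\]
This substitution sends $z$ to $q^NX\,\c\otimes\c^{-1}$.
\end{Proposition}
\begin{proof}
Apply the coefficient of $\xx^\nu$ to $|\alpha,\beta,\gamma_1\rangle$. By
eqn~\eqref{Bmatrix}, the $k$-th factor changes the auxiliary exponent from
$\gamma_k$ to $\gamma_{k+1}=\beta_k-\alpha_k-\nu_k$, which does not depend on
$\gamma_k$. So exactly one value of $\gamma_1$ contributes to the trace. For
this value $\gamma_k=\beta'_k-\alpha_k-\nu_{k-1}$ for all $k\in I$, and
\[
\beta_k-\alpha_k-\gamma_k+1=d_k+\nu_{k-1},\qquad
d_k=\alpha_k-\alpha_{k+1}+\beta'_{k+1}-\beta'_k+1 .
\]
Hence $\R^\xx=\sum_\nu p_\nu\xx^\nu Y^\nu\G$, where
\[
Y^\nu|\alpha,\beta'\rangle=q^{\sum_k\nu_kd_k}
|\alpha+\nu,(\beta'_k-\nu_{k-1})_{k\in I}\rangle .
\]
The operator $Y^\nu$ increases $d_k$ by $\nu_{k-1}-\nu_{k+1}$, so
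$Y^\mu Y^\nu=q^{\omega(\mu,\nu)}Y^{\mu+\nu}$. Moreover
$Y^{\epsilon_k}=\e_k\otimes\f_k$, and $Y^\one=q^N\c\otimes\c^{-1}$ because
$\sum_kd_k=N$.
\end{proof}

Since $y_{N-1}^{\nu_{N-1}}\cdots y_1^{\nu_1}=q^{\langle\nu,\nu\rangle}y^\nu$
when $\nu_N=0$, we have
\begin{equation}\label{open}
\Psi|_{y_N=0}=\psi(y_{N-1})\cdots\psi(y_1).
\end{equation}
This is the case computed in \cite{KV}.

\section{An identity for the quasi-$R$-matrix}

\subsection{The canonical element}

Let $\Nn=\bigoplus_\nu\Nn_\nu$ be the algebra with generators $\theta_k$ of
degree $\epsilon_k$, $k\in I$, and the quantum Serre relations
\[
\ad_k^{1-\a_{k,l}}(\theta_l)=0\quad(k\ne l),\qquad\text{where }
\ad_k(\xi)=\theta_k\xi-q^{(\epsilon_k,\deg\xi)}\xi\theta_k .
\]
We use the following facts \cite[Chapter~1 and Theorem~33.1.3]{Lus}.
\begin{enumerate}
\item[(a)] There is an anti-automorphism $\sigma$ of $\Nn$ fixing each
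$\theta_k$.
\item[(b)] There are linear maps $\partial_k,\partial'_k\colon\Nn\to\Nn$ with
$\partial_k\theta_l=\partial'_k\theta_l=\delta_{k,l}$ and
\begin{align*}
\partial_k(\xi\xi')&=\partial_k(\xi)\xi'
 +q^{(\epsilon_k,\deg\xi)}\xi\,\partial_k(\xi'),\\
\partial'_k(\xi\xi')&=q^{(\epsilon_k,\deg\xi')}\partial'_k(\xi)\xi'
 +\xi\,\partial'_k(\xi').
\end{align*}
\item[(c)] There is a nondegenerate symmetric form on $\Nn$, for which
different degrees are orthogonal, such that $(1|1)=1$ and
\[
(\theta_k\xi|\xi')=(q^2-1)(\xi|\partial_k\xi'),\qquad
(\xi\theta_k|\xi')=(q^2-1)(\xi|\partial'_k\xi').
\]
This is Lusztig's form, rescaled in each degree. In particular, an element of
nonzero degree killed by all $\partial_k$ is zero.
\item[(d)] Let $\varphi_1,\varphi_2$ be homomorphisms from $\Nn$ to the same
algebra, with
\begin{equation}\label{braided}
\varphi_1(\theta_k)\varphi_2(\theta_l)
=q^{\a_{k,l}}\varphi_2(\theta_l)\varphi_1(\theta_k)\qquad(k,l\in I).
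\end{equation}
Then $\theta_k\mapsto\varphi_1(\theta_k)+\varphi_2(\theta_k)$ extends to a
homomorphism $\varphi$. This expresses the existence of the twisted coproduct
on $\Nn$.
\end{enumerate}

Let $\Theta_\nu\in\Nn_\nu\otimes\Nn_\nu$ be the canonical element of the form,
and let $\Theta=\sum_\nu\Theta_\nu$. It is symmetric under exchange of the two
factors. On tensors, $\partial_k$ and $\partial'_k$ will act in the second
factor. By (c),
\begin{equation}\label{ode}
\partial_k\Theta=\frac{(\theta_k\otimes1)\Theta}{q^2-1},\qquad
\partial'_k\Theta=\frac{\Theta(\theta_k\otimes1)}{q^2-1}.
\end{equation}
The next two properties are standard. We include proofs to fix the conventions.

\begin{Proposition}\label{standard}
{\rm(i)} With $\zeta_\nu=(-1)^{|\nu|}q^{(\nu,\nu)/2-|\nu|}$ one has
\[
\Theta^{-1}=\sum_\nu\zeta_\nu(\sigma\otimes\id)\Theta_\nu .
\]
{\rm(ii)} In the situation of {\rm(d)},
\[
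(\varphi\otimes\id)\Theta
=(\varphi_2\otimes\id)\Theta\cdot(\varphi_1\otimes\id)\Theta,
\]
and the same holds with the two tensor factors exchanged.
\end{Proposition}
\begin{proof}
(i) Denote the sum by $\Xi=\sum\Xi_\nu$. Since
$\zeta_{\nu+\epsilon_k}=-q^{(\epsilon_k,\nu)}\zeta_\nu$, eqn~\eqref{ode} gives
\[
(q^2-1)\,\partial_k\Xi=-\sum_\nu q^{(\epsilon_k,\nu)}\Xi_\nu(\theta_k\otimes1).
\]
By (b), $\partial_k(\Xi\Theta)=0$ for all $k$. Hence $\Xi\Theta=1$ by (c).

(ii) By (b) and eqns~\eqref{braided}, \eqref{ode}, both sides have constant
term $1$ and solve
$(q^2-1)\partial_kW=(\varphi(\theta_k)\otimes1)W$ for all $k$. By (c) and
induction on the degree, such a solution is unique. The last claim follows from
the symmetry of $\Theta$.
\end{proof}

\subsection{Evaluation on the oriented cycle}

\begin{Proposition}\label{support}
The assignment $\theta_k\mapsto y_k$ defines a homomorphism
$\pi\colon\Nn\to\Tt_{1/2}$. If $\xi\in\Nn_\nu$ satisfies $\partial'_k\xi=0$ and
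$\nu_k>\nu_{k-1}$, then $\pi(\xi)=0$.
\end{Proposition}
\begin{proof}
Fix $k$ and put $\xi_{l,n}=\ad_k^n(\theta_l)$ for $l\ne k$, $n\ge0$. Define
$\pi$ first on the free algebra. Then
\[
\pi(\xi_{l,n+1})=(q^{\omega_{k,l}}-q^{\a_{k,l}+2n})\,\pi(\xi_{l,n})\,y_k,
\qquad \omega_{k,l}-\a_{k,l}=2\delta_{l,k-1}.
\]
So $\pi(\xi_{l,n})=0$ for $n>\delta_{l,k-1}$. This includes $n=1-\a_{k,l}$, and
thus $\pi$ is defined on $\Nn$.

Let $\Nn'\subset\Nn$ be the subalgebra generated by the $\xi_{l,n}$. We recall
why $\ker\partial'_k=\Nn'$ (cf.\ \cite[38.1]{Lus}). By (b), $\ker\partial'_k$
is a subalgebra stable under $\ad_k$, so it contains $\Nn'$. As $\ad_k$ is a
twisted derivation, it preserves $\Nn'$. Hence $\sum_n\Nn'\theta_k^n$ is stable
under left multiplication by all generators, and equals $\Nn$. For
$\xi'\in\Nn'$ we have
\[
\partial'_k(\xi'\theta_k^n)=\frac{1-q^{2n}}{1-q^2}\,\xi'\theta_k^{n-1}.
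\]
Suppose $\sum_{n\le m}\xi'_n\theta_k^n\in\ker\partial'_k$ with
$\xi'_n\in\Nn'$ and $m\ge1$. Applying $(\partial'_k)^m$ gives $\xi'_m=0$. This
proves the equality.

The generators of $\Nn'$ not killed by $\pi$ are among the $\theta_l$,
$l\ne k$, and $\xi_{k-1,1}$. Their degrees all satisfy $\nu_k\le\nu_{k-1}$, and
so do the degrees of their products.
\end{proof}

For $J\subset I$ put
\[
\Lambda_J=\sum_\mu\frac{q^{(\mu,\mu)/2-|\mu|}}{D_\mu}\,y^\mu\in\hat\Tt_1,
\]
where $\mu$ runs over the vectors of $\Z_{\ge0}^I$ supported in $J$. Note that
$\Lambda_{\{k\}}=\psi(y_k)^{-1}$.

\begin{Proposition}\label{sum}
The series $\Psi\,\psi(y_k)^{-1}$ contains only monomials $y^\nu$ with
$\nu_k\le\nu_{k-1}$. Moreover,
\[
\Psi\Lambda_I=(1-q^{-N}z)^{-1}.
\]
\end{Proposition}
\begin{proof}
We have $(\mu,\mu)/2=\sum_k\mu_k^2-\langle\mu,\mu\rangle$ and
\[
\langle\nu-\mu,\nu-\mu\rangle+\omega(\nu-\mu,\mu)-\langle\mu,\mu\rangle
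=\langle\nu,\nu\rangle-2\langle\mu,\nu\rangle .
\]
Therefore the coefficient of $y^\nu$ in $\Psi\Lambda_J$ factorizes. By the
$q$-binomial theorem it equals
\[
p_\nu\prod_{k\in J}\sum_{n=0}^{\nu_k}
\frac{(-1)^nq^{n(n-1)-2n\nu_{k-1}}(q^2;q^2)_{\nu_k}}
{(q^2;q^2)_n(q^2;q^2)_{\nu_k-n}}
=p_\nu\prod_{k\in J}(q^{-2\nu_{k-1}};q^2)_{\nu_k}.
\]
This vanishes if $\nu_k>\nu_{k-1}$ for some $k\in J$, which proves the first
claim. For $J=I$ only $\nu=n\one$ survives. Since
$(q^{-2n};q^2)_n=(-1)^nq^{-n(n+1)}(q^2;q^2)_n$, the coefficient of $z^n$ is
$q^{-Nn}$.
\end{proof}

Identify $\Tt_1$ with a subalgebra of $\Tt_{1/2}\otimes\Tt_{1/2}$ by
$y^\nu\mapsto y^\nu\otimes y^\nu$. Then $(\pi\otimes\pi)\Theta\in\hat\Tt_1$.

\begin{Theorem}\label{cyclic}
For every $N\ge2$,
\[
\Psi=(q^Nz;q^{2N})_\infty\,(\pi\otimes\pi)\Theta .
\]
\end{Theorem}
\begin{proof}
Put $A=(\pi\otimes\pi)\Theta$. We first show that $A=r(z)\Psi$ for some power
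series $r$, and then compute $r$.

Call $W\in\hat\Tt_1$ \emph{admissible} if, for every $k$, the series
$W\psi(y_k)^{-1}$ contains only monomials with $\nu_k\le\nu_{k-1}$. Admissible
series form a module over power series in $z$. By Proposition~\ref{sum}, $\Psi$
is admissible. To see that $A$ is admissible, write
$\Theta=\Theta'\psi(\theta_k\otimes\theta_k)$. The series
$\psi(\theta_k\otimes\theta_k)$ satisfies the second equation of \eqref{ode},
so (b) gives
\[
\partial'_k\Theta=(\partial'_k\Theta')\,\psi(q^2\theta_k\otimes\theta_k)
+\frac{\Theta(\theta_k\otimes1)}{q^2-1}.
\]
Comparison with eqn~\eqref{ode} shows that $\partial'_k\Theta'=0$. Now
Proposition~\ref{support} applies to the second factor of $\Theta'$, and
$(\pi\otimes\pi)\Theta'=A\psi(y_k)^{-1}$. Thus $A$ is admissible.

As $\Psi$ has constant term $1$, there is a series $r$ with $r(0)=1$ such that
the admissible series $W=A-r(z)\Psi$ contains none of the monomials $z^n$,
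$n\ge0$. Suppose $W\ne0$, and let $y^\nu$ occur in $W$ with $|\nu|$ minimal.
Then $y^\nu$ occurs in every $W\psi(y_k)^{-1}$, so $\nu_k\le\nu_{k-1}$ for all
$k\in I$. Hence $y^\nu$ is a power of $z$, a contradiction. Thus $A=r(z)\Psi$.

To find $r$ we invert $\Theta$ twice. This is a form of the crossing argument
used in \cite{FR} to normalize finite dimensional $R$-matrices. Write
$\pi(\xi)=\chi(\xi)y^\nu$ for $\xi\in\Nn_\nu$. For $\xi,\xi'$ of degrees
$\mu,\nu$ we have
\[
\chi(\xi\xi')=q^{\omega(\mu,\nu)/2}\chi(\xi)\chi(\xi'),\qquad
\chi\sigma(\xi\xi')=q^{-\omega(\mu,\nu)/2}\chi\sigma(\xi)\,\chi\sigma(\xi').
\]
So $\xi\otimes\xi'\mapsto\chi\sigma(\xi)\chi(\xi')y^\nu$ is a homomorphism from
$\bigoplus_\nu\Nn_\nu\otimes\Nn_\nu$ to the commutative algebra $\Tt_0$. Let
$A_0\in\hat\Tt_0$ be the image of $\Theta$. Let $Z$ be the linear map
$y^\nu\mapsto\zeta_\nu y^\nu$, from $\hat\Tt_1$ to $\hat\Tt_0$ or in the
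opposite direction. Applying our two homomorphisms to
Proposition~\ref{standard}(i), we get
\[
A_0^{-1}=Z(A)\quad\text{in }\hat\Tt_0,\qquad
A^{-1}=Z(A_0)\quad\text{in }\hat\Tt_1 .
\]
Put $\lambda=(-q)^{-N}$. Since $\zeta_{\nu+\one}=\lambda\zeta_\nu$, we have
$Z(r'(z)W)=r'(\lambda z)Z(W)$ for every series $r'$. Euler's expansions give
\[
Z(\Psi)=\prod_k\psi(y_k)^{-1},\qquad
Z\Bigl(\prod_k\psi(y_k)\Bigr)=\Lambda_I,
\]
where both products are taken in $\hat\Tt_0$. Hence
\[
A_0=r(\lambda z)^{-1}\prod_k\psi(y_k),\qquad
A^{-1}=r(\lambda^2z)^{-1}\Lambda_I .
\]
By Proposition~\ref{sum}, the equality $AA^{-1}=1$ becomes
\[
r(z)=(1-q^{-N}z)\,r(q^{-2N}z).
\]
The only power series solution with $r(0)=1$ is
$r(z)=(q^Nz;q^{2N})_\infty^{-1}$.
\end{proof}

\section{Connection with the affine universal $R$-matrix}

\subsection{The operator $\RR^\xx$ on a rectangular lattice}

Let $M,M'\ge1$. We call the factors of $V^{\otimes M}$ \emph{layers}, and a
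superscript $(m)$ places an operator in the $m$-th layer. On
$V^{\otimes M}\otimes V^{\otimes M'}$ define
\[
\RR^\xx=\prod_{i\downarrow_1^M}\prod_{j\uparrow_1^{M'}}
\R_{i,j}^{\tau^i(\xx)},\qquad \tau^i(\xx)_k=x_{k-i}.
\]
Here $\R_{i,j}$ acts on the $i$-th layer of the first space and the $j$-th
layer of the second. For $M=M'=N$ this is the operator of \cite{KV}.

For any number of layers put
\begin{align*}
\e_{k,i}&=\e_{k+i}^{(i)}\prod_{m>i}\g_{k+m}^{(m)},&
\K_k&=\prod_m\g_{k+m}^{(m)},\\
\f_{k,j}&=\f_k^{(j)}\prod_{m<j}\h_k^{(m)},&
\L_k&=\prod_m\h_k^{(m)}.
\end{align*}
For $N$ layers and $k<N$, the $\e_{k,i}$ and $\f_{k,j}$ are those of \cite{KV}.
Note that $\prod_k\K_k=\prod_k\L_k=1$. Let $\S$ replace the $k$-th variable by
the $(k+1)$-st in every layer. For a monomial $|\alpha\rangle\in V^{\otimes M}$
put $\eta_k=\sum_m\alpha^{(m)}_{k+m}$, and define
\begin{equation}\label{GG}
\GG(|\alpha\rangle\otimes w)=|\alpha\rangle\otimes\prod_{k\in I}\L_k^{\eta_k}w .
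\end{equation}

\begin{Proposition}\label{lattice}
One has
\[
\RR^\xx=(1\otimes\S^M)\prod_{i\downarrow_1^M}\prod_{j\uparrow_1^{M'}}
\Psi\{x_k\,\e_{k,i}\otimes\f_{k,j}\}\cdot\GG .
\]
In the factor $(i,j)$, the element $z$ is sent to
$q^NX\,\c^{(i)}\otimes(\c^{(j)})^{-1}$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{trace} and the cyclic symmetry of $\Psi$,
\[
\R_{i,j}^{\tau^i(\xx)}
=\Psi\{x_k\,\e_{k+i}^{(i)}\otimes\f_{k+i}^{(j)}\}\,\G_{i,j}.
\]
Conjugation by $\G$ fixes $\u_k\otimes1$, $\c\otimes1$ and $1\otimes\c$, and
maps
\[
\e_k\otimes1\mapsto\e_k\otimes\h_k,\qquad
1\otimes\f_k\mapsto\g_{k+1}\otimes\f_{k+1},\qquad
1\otimes\h_k\mapsto1\otimes\h_{k+1}.
\]
Move all the $\G_{i,j}$ to the right. The argument of the factor $(i,j)$ is
first conjugated by $\G_{i,j-1},\ldots,\G_{i,1}$, and becomes
$x_k\,\e_{k+i}^{(i)}\otimes\f_{k+i,j}$. It is then conjugated by the rows
$\Gamma_m=\prod_{j'}\G_{m,j'}$ for $m=i+1,\ldots,M$. The row $\Gamma_m$ sends
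$1\otimes\f_{l,j}$ to $\g_{l+1}^{(m)}\otimes\f_{l+1,j}$, so we end with
$x_k\,\e_{k,i}\otimes\f_{k+M,j}$. The image of $z$ is not changed by these
conjugations.

Finally,
\[
\Gamma_m(|\alpha\rangle\otimes w)
=|\alpha\rangle\otimes\prod_l\L_l^{\alpha_l^{(m)}}\S w,\qquad
\S\L_l=\L_{l+1}\S .
\]
Hence $\Gamma_M\cdots\Gamma_1=(1\otimes\S^M)\GG$. It remains to move $\S^M$ to
the left, using $\f_{k+M,j}\S^M=\S^M\f_{k,j}$.
\end{proof}

\begin{Proposition}\label{relations}
The following relations hold on $V^{\otimes M}$, where $i<j$ in
eqn~\eqref{between}:
\begin{gather}
\e_{k,i}\e_{l,i}=q^{\omega_{k,l}}\e_{l,i}\e_{k,i},\qquad
\f_{k,i}\f_{l,i}=q^{\omega_{k,l}}\f_{l,i}\f_{k,i},\label{within}\\
\e_{k,i}\e_{l,j}=q^{\a_{k,l}}\e_{l,j}\e_{k,i},\qquad
\f_{k,j}\f_{l,i}=q^{\a_{k,l}}\f_{l,i}\f_{k,j},\label{between}\\
\K_k\e_{l,i}=q^{\a_{k,l}}\e_{l,i}\K_k,\qquad
\L_k\f_{l,i}=q^{\a_{k,l}}\f_{l,i}\L_k,\label{borel}\\
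\begin{gathered}
\K_k\f_{l,i}=q^{-\a_{k,l}}\f_{l,i}\K_k,\qquad
\e_{k,i}\L_l=q^{\a_{k+M,l}}\L_l\e_{k,i},\\
\K_k\L_l=q^{\a_{k+M,l}-\a_{k,l}}\L_l\K_k,
\end{gathered}\label{mixed}\\
\Bigl[\sum_i\e_{k,i},\sum_j\f_{l,j}\Bigr]
=(1-q^2)(\delta_{k,l}\K_k-\delta_{k+M,l}\L_l).\label{EF}
\end{gather}
\end{Proposition}
\begin{proof}
From $\u\v=q\v\u$ one obtains, in a single layer,
\begin{gather*}
\e_k\e_l=q^{\omega_{k,l}}\e_l\e_k,\qquad \f_k\f_l=q^{\omega_{k,l}}\f_l\f_k,\\
\g_k\e_l=q^{\a_{k,l}}\e_l\g_k,\qquad \h_k\f_l=q^{\a_{k,l}}\f_l\h_k,\qquad
\e_k\h_l=q^{\a_{k,l}}\h_l\e_k,\\
\g_k\h_l=q^{\a_{k,l}-\a_{k-1,l}}\h_l\g_k,\qquad
\g_k\f_l=q^{-\a_{k-1,l}}\f_l\g_k,\\
[\e_k,\f_l]=(1-q^2)(\delta_{k-1,l}\,\g_k-\delta_{k,l}\,\h_l).
\end{gather*}
In eqns~\eqref{within}--\eqref{borel} only one layer contributes. In
eqn~\eqref{mixed} the contributions of the layers telescope.

For $i>j$ the operators $\e_{k,i}$ and $\f_{l,j}$ act in different layers. For
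$i<j$ they commute as well, since the total exponent of $q$ is
\[
\a_{k+i,l}+\sum_{i<m<j}(\a_{k+m,l}-\a_{k+m-1,l})-\a_{k+j-1,l}=0 .
\]
For $i=j$, put $Q_i=\prod_{m\le i}\h_l^{(m)}\prod_{m>i}\g_{k+m}^{(m)}$. Then
\[
[\e_{k,i},\f_{l,i}]=(1-q^2)(\delta_{k+i-1,l}Q_{i-1}-\delta_{k+i,l}Q_i).
\]
Summing over $i$ gives eqn~\eqref{EF}, because $Q_0=\K_k$ and $Q_M=\L_l$.
\end{proof}

\subsection{Realization of the affine double}

Let $\Ua$ be generated by $E_k$, $F_k$ and commuting invertible elements
$K_k$, $L_k$, $k\in I$. The relations are the quantum Serre relations for the
$E_k$ and for the $F_k$, together with
\begin{gather*}
K_kE_l=q^{\a_{k,l}}E_lK_k,\qquad K_kF_l=q^{-\a_{k,l}}F_lK_k,\\
L_kE_l=q^{-\a_{k,l}}E_lL_k,\qquad L_kF_l=q^{\a_{k,l}}F_lL_k,\\
[E_k,F_l]=\delta_{k,l}(1-q^2)(K_k-L_k).
\end{gather*}
It is a Hopf algebra in which $K_k$, $L_k$ are group-like and
\[
\Delta(E_k)=K_k\otimes E_k+E_k\otimes1,\qquad
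\Delta(F_k)=1\otimes F_k+F_k\otimes L_k .
\]
Its quotient by $K_kL_k=1$ is $U_q(\widehat{\mathfrak{sl}}_N)$ without the
degree operator. The generators with $k<N$, subject to the relations among
them, define the finite type algebra $\Uu$ of \cite{KV}.

\begin{Theorem}\label{rep}
For every $M$, the assignments
\[
\kappa_M^+\colon E_k\mapsto\sum_{i=1}^M\e_{k,i},\ \ K_k\mapsto\K_k;\qquad
\kappa_M^-\colon F_k\mapsto\sum_{j=1}^M\f_{k,j},\ \ L_k\mapsto\L_k
\]
are representations of the two Borel subalgebras of $\Ua$ on $V^{\otimes M}$.
They combine into a representation $\kappa_M$ of $\Ua$ if and only if $N$
divides $M$.
\end{Theorem}
\begin{proof}
By eqn~\eqref{within} and Proposition~\ref{support}, for each $i$ the maps
\[
\varphi_i^+\colon\theta_k\mapsto\e_{k,i},\qquad
\varphi_i^-\colon\theta_k\mapsto\f_{k,i}
\]
are homomorphisms of $\Nn$ which factor through $\pi$. By eqn~\eqref{between}
and repeated use of (d), the sums over $i$ satisfy the Serre relations. With
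eqn~\eqref{borel} this proves the first claim. The second follows from
eqns~\eqref{mixed} and \eqref{EF}.
\end{proof}

The restriction of $\kappa_N$ to $\Uu$ is the representation $\kappa$ of
\cite{KV}. As there, define root vectors $E_{k,l}$ for $1\le k<l\le N$ by
\[
E_{k,k+1}=E_k,\qquad E_{k,l+1}=\frac{E_lE_{k,l}-qE_{k,l}E_l}{1-q^2},
\]
and $F_{k,l}$ by the same formulas. Let $2\le l<N$. By eqns~\eqref{within} and
\eqref{between}, $\e_{l,i}$ commutes with $\e_{n,i'}$ for $1\le n\le l-2$.
Also, $\e_{l,i}\e_{l-1,i'}=q^{\pm1}\e_{l-1,i'}\e_{l,i}$, with the minus sign
exactly when $i<i'$. The same holds for the $\f$'s, with the minus sign exactly
when $i>i'$. Induction on $l$ gives
\begin{equation}\label{roots}
\begin{aligned}
\kappa(E_{k,l})&=\sum_{i_k>\cdots>i_{l-1}}\e_{l-1,i_{l-1}}\cdots\e_{k,i_k},\\
\kappa(F_{k,l})&=\sum_{j_k<\cdots<j_{l-1}}\f_{l-1,j_{l-1}}\cdots\f_{k,j_k}.
\end{aligned}
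\end{equation}

\begin{Theorem}[Conjecture~1 of \cite{KV}]\label{faithful}
The representation $\kappa$ of $\Uu$ is faithful.
\end{Theorem}
\begin{proof}
The ordered Laurent monomials in the $\v_n^{(m)}$ and $\u_n^{(m)}$ are linearly
independent operators. Record the $\v$-degree of a monomial as an $N\times N$
matrix, in which $\v_n^{(m)}$ contributes the matrix unit $\epsilon_{m,n}$.
Give $\v_n^{(m)}$ weight $-m$ and $\u_n^{(m)}$ weight $0$. Then $\e_{k,i}$ has
weight $-i$, $\f_{k,j}$ has weight $j$, and $\K_k$, $\L_k$ have weight $0$. So
each sum in eqn~\eqref{roots} has a unique term of highest weight.

For $E_{k,l}$ this term has $i_n=l-n$, and its $\v$-degree is
$\sum_{m=1}^{l-k}\epsilon_{m,l}$. These matrices form a basis of the strictly
upper triangular matrices.

For $F_{k,l}$ it has $j_n=N-l+1+n$. The $\v$-degree of $\f_{n,j}\L_n^{-1}$ is
\[
-\sum_{m\ge j}\epsilon_{m,n}+\sum_{m>j}\epsilon_{m,n+1}.
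\]
Hence the highest term, divided by $\L_k\cdots\L_{l-1}$, has $\v$-degree
$-\sum_{m>N-l+k}\epsilon_{m,k}$. These matrices form a basis of the strictly
lower triangular matrices.

The $\v$-degrees of the $\L_k$, $k<N$, have the linearly independent diagonal
parts $\epsilon_{k,k}-\epsilon_{k+1,k+1}$. The $\K_k$, $k<N$, have $\v$-degree
zero and linearly independent $\u$-degrees. Thus the highest terms of the
images of the $E_{k,l}$, $F_{k,l}$, $L_k$ and $K_k$ have linearly independent
exponent vectors.

By the Poincar\'e--Birkhoff--Witt theorem \cite{Rosso}, $\Uu$ is spanned by the
ordered monomials in the $F_{k,l}$, $E_{k,l}$, $L_k^{\pm1}$ and $K_k^{\pm1}$.
The highest weight components of their images are nonzero multiples of pairwise
distinct monomials. So these images are linearly independent.
\end{proof}

On the cube, the two remaining generators act by formulas of the type of
Jimbo's evaluation map \cite{Jimbo}. Put
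\[
\bar\K_k=\prod_m(\u_{k+m}\u_{k+m-1}^{-1})^{(m)},\qquad
\bar\L_k=\prod_m\v_k^{(m)},
\]
so that $\K_k=\bar\K_k\bar\K_{k+1}^{-1}$ and $\L_k=\bar\L_k\bar\L_{k+1}^{-1}$.

\begin{Proposition}
One has
\[
\kappa_N(E_N)=q^{1-N}\bar\L_N\,\kappa(F_{1,N})\,\bar\K_1^{-1},\qquad
\kappa_N(F_N)=q^{N+1}\bar\K_N\,\kappa(E_{1,N})\,\bar\L_1^{-1}.
\]
\end{Proposition}
\begin{proof}
For $(k,l)=(1,N)$ the terms in eqn~\eqref{roots} are labelled by the one layer
$p$ missing from the summation indices. The term $p$ is a product over the
layers $m$ of the following factors:
\[
\begin{array}{c|ccc}
 & m<p & m=p & m>p\\ \hline
\kappa(F_{1,N}) & q\v_N^{-1}\u_{m+1}\u_m^{-1} & \v_N^{-1}\v_p
 & q\v_N^{-1}\u_m\u_{m-1}^{-1}\\
\kappa(E_{1,N}) & q^{-1}\u_{m-1}\u_m^{-1}\v_N & \u_{p-1}\u_p^{-1}\u_1\u_N^{-1}
 & q^{-1}\u_{m-1}\u_m^{-1}\v_1
\end{array}
\]
Multiplying by the operators $\bar\K$, $\bar\L$ as in the statement turns the
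first row into $q,\ \e_p,\ q\g_m$ and the second into
$q^{-1}\h_N,\ q^{-2}\f_N,\ q^{-1}$. The resulting products are
$q^{N-1}\e_{N,p}$ and $q^{-N-1}\f_{N,p}$. Now sum over $p$.
\end{proof}

\subsection{The universal $R$-matrix}

Map $\Nn\otimes\Nn$ to $\Ua\otimes\Ua$ by $\theta_k\mapsto E_k$ in the first
factor and $\theta_k\mapsto F_k$ in the second. For a polynomial $\xi$ in the
$F$'s, the defining relations give
\[
[E_k,\xi]=(1-q^2)\bigl(K_k\,\partial_k\xi-(\partial'_k\xi)L_k\bigr).
\]
So eqns~\eqref{ode} become
\[
[\Theta,1\otimes E_k]=(E_k\otimes K_k)\Theta-\Theta(E_k\otimes L_k).
\]
These are the intertwining relations which, with $\Theta_0=1$, characterize the
quasi-$R$-matrix of the double; see \cite{Drinfeld} and \cite[Chapter~4]{Lus}.
We use only representations of level zero, where $\prod K_k=\prod L_k=1$. On
these, the universal $R$-matrix with spectral parameters is
\[
\Rr^\xx=\Theta^\xx q^T,\qquad \Theta^\xx=\sum_\nu\xx^\nu\Theta_\nu,\qquad
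T=\sum_{k,l=1}^{N-1}\bar\a_{k,l}H_k\otimes\tilde H_l .
\]
Here $K_k=q^{H_k}$, $L_l=q^{\tilde H_l}$, and $\bar\a$ is the inverse of the
Cartan matrix of $\mathfrak{sl}_N$.

On $|\alpha\rangle\in V^{\otimes M}$ the operator $H_k$ has the eigenvalue
$(\epsilon_k,\eta)=\sum_{l<N}\a_{k,l}(\eta_l-\eta_N)$. Thus $q^T$ acts on
$|\alpha\rangle\otimes w$ as $1\otimes\prod_{l<N}\L_l^{\eta_l-\eta_N}$, and only
integer powers of the $\L_l$ occur. Since $\prod_l\L_l=1$, eqn~\eqref{GG} gives
\begin{equation}\label{cartan}
(\kappa_M^+\otimes\kappa_{M'}^-)(q^T)=\GG .
\end{equation}

\begin{Theorem}\label{main}
Let $N\ge2$ and $M,M'\ge1$. As formal power series in $x_1,\ldots,x_N$,
\[
\RR^\xx=(1\otimes\S^M)\,\Phi\,(\kappa_M^+\otimes\kappa_{M'}^-)(\Rr^\xx),
\]
where
\[
\Phi=\prod_{i=1}^M\prod_{j=1}^{M'}
\bigl(q^{2N}X\,\c^{(i)}\otimes(\c^{(j)})^{-1};q^{2N}\bigr)_\infty .
\]
The factor $\Phi$ commutes with $1\otimes\S$, with $\GG$, and with the images of
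the Borel subalgebras. In particular, for the $N\times N\times N$ cube,
\[
\RR^\xx=\Phi\,(\kappa_N\otimes\kappa_N)(\Rr^\xx).
\]
\end{Theorem}
\begin{proof}
The operators $\e_k,\f_k,\g_k,\h_k$ have total degree zero in the $\u$'s, so
they commute with $\c$. So does $\S$. The operator $\c^{(i)}\otimes1$ shifts
$\eta$ by $\one$, and therefore commutes with $\GG$; clearly $1\otimes\c^{(j)}$
does too. This proves the claim about commutation.

The homomorphisms $\varphi_i^+$ and $\varphi_j^-$ from the proof of
Theorem~\ref{rep} factor through $\pi$. So Theorem~\ref{cyclic} and the last
statement of Proposition~\ref{lattice} give
\[
\Psi\{x_k\,\e_{k,i}\otimes\f_{k,j}\}
=\bigl(q^{2N}X\,\c^{(i)}\otimes(\c^{(j)})^{-1};q^{2N}\bigr)_\infty\,
(\varphi_i^+\otimes\varphi_j^-)\Theta^\xx .
\]
By eqn~\eqref{between}, for $i<j$ condition \eqref{braided} holds for the pairs
$(\varphi_i^+,\varphi_j^+)$ and $(\varphi_j^-,\varphi_i^-)$. Apply
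Proposition~\ref{standard}(ii) repeatedly, in the first factor and then in the
second:
\[
(\kappa_M^+\otimes\kappa_{M'}^-)\Theta^\xx
=\prod_{i\downarrow_1^M}(\varphi_i^+\otimes\kappa_{M'}^-)\Theta^\xx
=\prod_{i\downarrow_1^M}\prod_{j\uparrow_1^{M'}}
(\varphi_i^+\otimes\varphi_j^-)\Theta^\xx .
\]
Substitute these two formulas into Proposition~\ref{lattice}, and use
eqn~\eqref{cartan}. For the cube, $\S^N=1$.
\end{proof}

\begin{Corollary}[Conjecture~2 of \cite{KV}]
Let $M=M'=N$ and $x_N=0$. Then $\RR^\xx=(\kappa\otimes\kappa)(\Rr^\xx)$, and
\[
\prod_{i\downarrow_1^N}\prod_{j\uparrow_1^N}\prod_{k\downarrow_1^{N-1}}
\psi(x_k\e_{k,i}\otimes\f_{k,j})
=\prod_{k\downarrow_1^{N-1}}\prod_{l\downarrow_{k+1}^N}
\psi\bigl(x_k\cdots x_{l-1}\,\kappa(E_{k,l})\otimes\kappa(F_{k,l})\bigr).
\]
\end{Corollary}
\begin{proof}
Here $X=0$, so $\Phi=1$. By Proposition~\ref{lattice} and eqn~\eqref{open}, the
left side is $\RR^\xx\GG^{-1}$. The terms of $\Theta$ with $\nu_N=0$ form the
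quasi-$R$-matrix of $\Uu$. By Rosso's formula \cite{Rosso}, in the
normalization of \cite{KV}, it equals
$\prod_{k\downarrow}\prod_{l\downarrow}\psi(E_{k,l}\otimes F_{k,l})$. So the
right side is $(\kappa\otimes\kappa)\Theta^\xx$, and Theorem~\ref{main} applies.
\end{proof}

For $X\ne0$ the factor $\Phi$ differs from $1$, so the equality of \cite{KV}
does not extend literally to $\Ua$. It does extend to a larger algebra. Adjoin
to $\Ua$ central primitive elements $P_n$, $n\in\Z\setminus\{0\}$. At level
zero this is the passage from $\widehat{\mathfrak{sl}}_N$ to
$\widehat{\mathfrak{gl}}_N$. Its positive half appears in Schiffmann's
description of the Hall algebra of the cyclic quiver \cite{Sch}. The element
\[
\tilde\Rr^\xx=\exp\Bigl(\sum_{n\ge1}
\frac{X^n\,P_n\otimes P_{-n}}{n(1-q^{-2Nn})}\Bigr)\,\Rr^\xx
\]
is a universal $R$-matrix for the extension, since the new factor is central
and multiplicative under the coproduct in each argument.

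\begin{Corollary}
Let $N$ divide $M$ and $M'$. Extend $\kappa_M$ and $\kappa_{M'}$ by
$P_n\mapsto\sum_m(\c^{(m)})^n$. Then
\[
\RR^\xx=(\kappa_M\otimes\kappa_{M'})(\tilde\Rr^\xx).
\]
\end{Corollary}
\begin{proof}
We have $\S^M=1$. By the definition of $(z;p)_\infty$, the image of the exponent
is $\log\Phi$.
\end{proof}

Conversely, the lattice operators determine the whole affine quasi-$R$-matrix.

\begin{Corollary}
If $M,M'\ge|\nu|$, then $\Theta_\nu$ is the only element of
$\Nn_\nu\otimes\Nn_\nu$ whose image under $\kappa_M^+\otimes\kappa_{M'}^-$ is
the coefficient of $\xx^\nu$ in
$\Phi^{-1}(1\otimes\S^{-M})\RR^\xx\GG^{-1}$.
\end{Corollary}
\begin{proof}
By Theorem~\ref{main}, it suffices to show that $\kappa_M^\pm$ is injective on
$\Nn_\nu$ when $n=|\nu|\le M$. Pair the second factor of
\[
(\kappa_M^+\otimes\id)\Theta
=\prod_{i\downarrow_1^M}(\varphi_i^+\otimes\id)\Theta
\]
with $\xi\in\Nn_\nu$. The left side gives $\kappa_M^+(\xi)$. The $\v$-degrees of
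the $\e_{k,i}$ are linearly independent, so the coefficient of
$\e_{k_n,n}\cdots\e_{k_1,1}$ on the right is
$(q^2-1)^{-n}(\theta_{k_n}\cdots\theta_{k_1}|\xi)$. If $\kappa_M^+(\xi)=0$, all
these numbers vanish, and $\xi=0$ by (c). The $\v$-degrees of the $\f_{k,j}$ are
also linearly independent, so the same argument applies to $\kappa_M^-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} V.~V.~Bazhanov and S.~M.~Sergeev, \emph{Zamolodchikov's
tetrahedron equation and hidden structure of quantum groups}, J. Phys. A
\textbf{39} (2006), 3295--3310.

\bibitem{Ber} A.~Berenstein, \emph{Group-like elements in quantum groups and
Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley,
1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{FR} I.~B.~Frenkel and N.~Yu.~Reshetikhin, \emph{Quantum affine
algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146}
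(1992), 1--60.

\bibitem{Ip} I.~C.-H.~Ip, \emph{Cluster realization of $U_q(\mathfrak g)$ and
factorization of the universal $R$-matrix}, arXiv:1612.05641.

\bibitem{Jimbo} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$,
Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11}
(1986), 247--252.

\bibitem{KV} R.~M.~Kashaev and A.~Yu.~Volkov, \emph{From the tetrahedron
equation to universal $R$-matrices}, arXiv:math/9812017.

\bibitem{KO} A.~Kuniba and M.~Okado, \emph{Tetrahedron equation and quantum $R$
matrices for $q$-oscillator representations of $U_q(A^{(2)}_{2n})$,
$U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$}, Comm. Math. Phys. \textbf{334}
(2015), 1219--1244.

\bibitem{Lus} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem{MT} C.~Meneghelli and J.~Teschner, \emph{Integrable light-cone lattice
discretizations from the universal R-matrix}, arXiv:1504.04572.

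\bibitem{Rosso} M.~Rosso, \emph{An analogue of P.B.W. theorem and the universal
$R$-matrix for $U_h\mathfrak{sl}(N+1)$}, Comm. Math. Phys. \textbf{124} (1989),
307--318.

\bibitem{Sch} O.~Schiffmann, \emph{The Hall algebra of a cyclic quiver and
canonical bases of the Fock space}, arXiv:math/9906069.

\bibitem{SS} G.~Schrader and A.~Shapiro, \emph{Cluster realization of
$U_q(\mathfrak{sl}_n)$ from quantum character varieties}, arXiv:1607.00271.

\bibitem{Ser} S.~M.~Sergeev, \emph{Two-dimensional $R$-matrices---descendants
of three-dimensional $R$-matrices}, Mod. Phys. Lett. A \textbf{12} (1997),
1393--1410.

\bibitem{Sug} M.~Sugawara, \emph{Quantum dilogarithm identities arising from
the product formula for universal R-matrix of quantum affine algebras},
arXiv:2210.17109.

\bibitem{Zam} A.~B.~Zamolodchikov, \emph{Tetrahedron equations and the
relativistic $S$-matrix of straight-strings in $2+1$ dimensions}, Comm. Math.
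Phys. \textbf{79} (1981), 489--505.

\end{thebibliography}

\end{document}
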